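# Weak-strong uniqueness for polyconvex elastodynamics with cavitation and fracture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a compressible hyperelastic body with prescribed boundary motion which may open cavities and crack along arbitrary sets. The stored energy is polyconvex and blows up under complete compression. If new surface costs no energy, even a homogeneously stretched body at rest admits more than one entropy solution, by an example of Pericak-Spector and Spector (Arch. Ration. Mech. Anal. 101, 1988).

We prove in every dimension $d\ge2$ that surface energy removes this non-uniqueness. However small the positive surface energy coefficients and however large the stresses, a weak solution coincides with the smooth solution with the same data as long as the latter exists. The proof uses a relative energy. It also shows that smooth equilibria with positive second variation are strict local minimizers of the energy with surface terms, and that a slowly loaded body stays close to a branch of such equilibria.

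## 1. Introduction

### 1.1. Context

For hyperbolic conservation laws with a convex entropy, Dafermos [6] and DiPerna [11] showed that a classical solution is unique among entropy solutions. Realistic stored energies in nonlinear elasticity are not convex, and much work has gone into extending this weak-strong uniqueness principle to them. We mention Dafermos [7] for rank-one convex energies and small oscillations, Lattanzio and Tzavaras [21] and Demoulini, Stuart and Tzavaras [10] for polyconvex energies, and Koumatos and Spirito [20] for quasiconvex energies. In these works deformations are Sobolev maps, and the hypotheses leave no room for energetically favourable cavities.

This restriction is essential. Ball [3] discovered that a stretched elastic ball can lower its energy by opening a hole. Pericak-Spector and Spector [25, 26] then constructed entropy solutions in which a cavity emerges from a homogeneously stretched state at rest; see also [23]. Weak-strong uniqueness therefore fails for standard polyconvex materials.

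The paradox is commonly attributed to the absence of an energetic cost for the new surface [15]. Giesselmann and Tzavaras [16] introduced a solution concept in which the known radial solution has more energy than the homogeneous state. This disposes of that example, but it does not exclude other mechanisms, such as clouds of non-radial cavities or cracks on many scales. LeFloch [22] recently proved weak-strong stability for relativistic elastodynamics with vacuum. His result involves no surface energy and assumes a convex extension of the entropy up to the vacuum state. To our knowledge, it has remained open whether surface energy restores uniqueness.

In statics, models with surface energy are well established. They are due to Müller and Spector [24] for cavitation, to Francfort and Marigo [14] and Dal Maso, Francfort and Toader [9] for fracture, and to Henao and Mora-Corral [18, 19] for both at once. Their theory mostly concerns global minimizers. In his list of open problems, Ball [4] asks how such fracture models relate to classical elasticity, and points to crack initiation and local minimizers. Chambolle, Giacomini and Ponsiglione [5] proved local minimality of the uncracked state for convex bulk energies, under restrictions on the dimension or on the geometry of the cracks.

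We answer the uniqueness question for the displacement boundary value problem in Theorem 1. Theorem 2 shows that, for the same problem, a smooth equilibrium is a local minimizer as soon as its classical second variation is positive. Theorem 3 gives the corresponding long-time dynamical statement.

### 1.2. Classical formulation of the model

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. The boundary motion is a smooth map $g\colon\mathbb R^d\times[0,T]\to\mathbb R^d$ such that each $g(\cdot,t)$ is an orientation-preserving diffeomorphism. We set $\Omega_t:=g(\Omega,t)$. For unit reference density and a smooth body force $f$, the equations are

$$
\partial_t^2y=\operatorname{Div}DW(\nabla y)+f\ \text{ in }\Omega\times(0,T),\qquad y=g\ \text{ on }\partial\Omega\times(0,T).\tag{1}
$$

For smooth domains and compatible data, local classical solutions are provided by [8].

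The stored energy is defined on $GL^+:=\{\det F>0\}$ and is polyconvex in the sense of [2]:

$$
W(F)=G(\Xi(F)),\qquad \Xi(F):=(F,\operatorname{cof}F,\det F).
$$

We write $\tau(F):=DW(F)F^{\mathsf T}$ for the Kirchhoff stress and assume throughout:

- **(H1)** $G\colon\mathbb R^{d\times d}\times\mathbb R^{d\times d}\times(0,\infty)\to[0,\infty)$ is convex. Near $\Xi(GL^+)$ it is smooth with positive definite Hessian.
- **(H2)** $W(F)/(1+|\Xi(F)|)\to\infty$ as $|F|+1/\det F\to\infty$.
- **(H3)** $|\tau(F)|\le C(1+W(F))$.

Condition (H3) is taken from [4]. We also allow the *reduced case* $\Xi(F)=(F,\det F)$, in which the cofactor is deleted everywhere. The assumptions cover

$$
W(F)=a_1|F|^2+a_2|\operatorname{cof}F|^2+(\det F)^{\alpha}+(\det F)^{-\beta},\qquad a_1,\beta>0,\quad a_2\ge0,\quad\alpha>1.\tag{2}
$$

These are compressible Mooney–Rivlin materials if $a_2>0$. For $a_2=0$ they are neo-Hookean and fall under the reduced case.

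### 1.3. Weak solutions with cracks and cavities

A deformation is an $SBV$ map $y\colon\Omega\to\Omega_t$ which is injective almost everywhere and preserves orientation. We denote its inverse by $X$ and the part of $\Omega_t$ which it misses by $\operatorname{Cav}(y)$. Given $\kappa,\gamma>0$, its surface energy is

$$
\mathcal S(y):=\kappa\,\mathcal H^{d-1}(J_y)+\gamma\,\mathcal H^{d-1}\big(J_X\cup\partial^*\operatorname{Cav}(y)\big).\tag{3}
$$

The first term is Griffith's. The second measures new surface in the deformed configuration. It counts cavity walls, as in [24], and it counts surfaces along which different parts of the body have come into contact. The description of the latter by the jump set of the inverse is due to Henao and Mora-Corral [19].

Since the energy controls $\tau$ but not $DW$, we test the momentum balance with fields of the form $\eta(y(x,t),t)$, as Ball [4] does for equilibria. Contact forces between crack faces cancel in this formulation. Beyond the momentum balance we require only a global energy inequality. We impose no law for the growth of cracks or cavities, so the results apply to any such law which is compatible with these two requirements.

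### 1.4. Weak-strong uniqueness in the presence of created surfaces

The usual proof for polyconvex energies relies on conservation laws for the minors $\Xi(\nabla y)$. These laws fail at cracks and cavities, so we never differentiate the minors in time. We instead use a relative energy which is coercive only in the sense of a Gårding inequality, in the spirit of [7, 20]. Using surface energy to absorb error terms in a relative entropy inequality follows Fischer and Hensel [13], who treat two-phase flow.

Up to Taylor remainders, both the relative energy and its production are linear functionals of the displacement and of the minors. The main task is to show that these functionals are of quadratic order. Each minor is linear in a suitable unknown. The matrix $\nabla y$ is the gradient of $y$. After a change of variables, $\operatorname{cof}\nabla y$ becomes the transposed gradient of $X$, and $\det\nabla y$ becomes the indicator function of the deformed body. The functionals thus reduce to the work done on the jumps of $y$, on the jumps of $X$, and on the cavities. We bound each of these by an arbitrarily small multiple of the energy, plus a term which is cubic in the displacement.

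Our results have two limitations. We prescribe the motion of the whole boundary, since polyconvexity does not in general give a Gårding inequality at a traction-free boundary. We also do not address the existence of weak solutions for general data.

## 2. Main results

### 2.1. Uniqueness and stability of intact motions

The solution concepts are defined in Subsection 2.3. A weak solution is a triple $(y,s,\mu)$, where $s(t)\ge\mathcal S(y(t))$ is the energy spent outside the bulk and $\mu$ is an additional stress controlled by $s$. Given a smooth motion $\bar y$, we put

$$
w:=y-\bar y,\qquad \zeta:=\Xi(\nabla y)-\Xi(\nabla\bar y),\qquad h:=W(\nabla y)-W(\nabla\bar y)-DG(\Xi(\nabla\bar y))\cdot\zeta .
$$

By (H1), $h\ge0$. With $\|\cdot\|$ denoting the norm of $L^2(\Omega)$, we measure errors by

$$
\mathcal W:=\int_\Omega h\,dx,\qquad \mathcal D(t):=\|\partial_tw\|^2+\|w\|^2+\mathcal W+s(t).
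$$

At $t=0$ these quantities are computed from the initial data.

**Theorem 1.** *Assume (H1)–(H3) and $\kappa,\gamma>0$. Let $\bar y$ be a strong solution on $[0,T]$ in the sense of Definition 10. There is a constant $C$ such that every weak solution in the sense of Definition 9 satisfies*

$$
\mathcal D(t)\le C\,\mathcal D(0)\qquad\text{for a.e. }t\in(0,T).\tag{4}
$$

*In particular, if $y_0=\bar y(\cdot,0)$, $y_1=\partial_t\bar y(\cdot,0)$ and $s_0=0$, then $y=\bar y$, $s=0$ and $\mu=0$ almost everywhere. No crack and no cavity can form.*

The theorem fails for $\gamma=0$. Indeed, the energy (2) with $d=3$, $a_1=\frac12$, $a_2=0$ and $\alpha\le2$ satisfies the hypotheses of [25]. The cavitating motion constructed there is piecewise smooth, has a traction-free cavity, and dissipates energy in a shock. For $\gamma=0$ it is a weak solution with $s=0$ and $\mu=0$ until the shock reaches the boundary.

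We next read the time variable as a load parameter $\lambda\in[0,1]$. A *stable branch* is a smooth motion $Y$ on $[0,1]$ such that, for every $\lambda$, the map $Y_\lambda:=Y(\cdot,\lambda)$ satisfies $\operatorname{Div}DW(\nabla Y_\lambda)+f(\cdot,\lambda)=0$ and

$$
\int_\Omega D^2W(\nabla Y_\lambda)[\nabla\varphi,\nabla\varphi]\,dx>0\qquad\text{for all }\varphi\in H^1_0(\Omega;\mathbb R^d)\setminus\{0\}.\tag{5}
$$

The total potential energy is

$$
I_\lambda(y):=\int_\Omega W(\nabla y)-f(\cdot,\lambda)\cdot y\,dx+\mathcal S(y).
$$

**Theorem 2.** *Assume (H1)–(H3) and $\kappa,\gamma>0$, and let $Y$ be a stable branch. There are $c,\rho>0$ such that, for every $\lambda\in[0,1]$ and every deformation $y$ admissible at $\lambda$ with $\|y-Y_\lambda\|\le\rho$,*

$$
I_\lambda(y)-I_\lambda(Y_\lambda)\ge c\big(\mathcal W+\mathcal S(y)+\|w\|^2\big).
$$

*Here $\mathcal W$ and $w$ are taken relative to $Y_\lambda$.*

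**Theorem 3.** *In the setting of Theorem 2 there are $C,\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $T\le1/\varepsilon$. Consider a weak solution on $[0,T]$ for the loads $g(\cdot,\varepsilon t)$ and $f(\cdot,\varepsilon t)$, and compute $\mathcal D$ relative to $\bar y:=Y(\cdot,\varepsilon t)$. If $\mathcal D(0)\le\varepsilon_0$, then*

$$
\mathcal D(t)\le C\big(\mathcal D(0)+\varepsilon^2\big)\qquad\text{for a.e. }t\in(0,T).
$$

If the loads and the branch do not depend on $\lambda$, we may let $\varepsilon\to0$. We obtain $\mathcal D(t)\le C\mathcal D(0)$ with $C$ independent of $T$.

Every smooth family of homogeneous deformations $Y_\lambda(x)=F(\lambda)x$, with $f=0$, is a stable branch. Indeed, $\Xi$ is affine along rank-one lines, so (H1) gives the strict Legendre–Hadamard condition, and (5) follows from Plancherel's theorem.

Such states need not be global minimizers. Let $\Omega$ be the unit ball and $Y_\lambda(x)=Lx$ with $L$ large. The detached body $y(x)=x$ has energy $O(L^{d-1})$, whereas $W(L\operatorname{Id})/L^d\to\infty$ by (H2). Global minimization thus forces the body to fail under large stretch. By Theorem 3, a slowly stretched body with inertia stays close to the intact state.

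### 2.2. Stability by a relative energy argument

Let $\bar y$ be a smooth motion. Its Eulerian velocity $\bar v$ is defined by $\bar v(\bar y(x,t),t)=\partial_t\bar y(x,t)$. We set

$$
\bar a:=\partial_t\bar v+(\nabla\bar v)\bar v,\qquad b:=\operatorname{Div}DW(\nabla\bar y),\qquad r:=\partial_t^2\bar y-b-f .
$$

The residual $r$ vanishes for a strong solution. Given a weak solution, we introduce the relative velocity $u:=\partial_ty-\bar v(y)$ and the relative energy

$$
E(t):=\int_\Omega\tfrac12|u|^2+W(\nabla y)-W(\nabla\bar y)+b\cdot w\,dx+s(t).
$$

**Proposition 4** (Relative energy inequality). *For every smooth motion $\bar y$, every weak solution and a.e. $t$,*

$$
\begin{aligned}
E(t)\le E(0)&+\int_0^t\Theta\,dt'+\int_0^t\!\int\nabla\bar v:d\mu_{t'}\,dt'\\
&-\int_0^t\!\int_\Omega u\cdot\big(\nabla\bar v(y)u+\bar a(y)-\bar a(\bar y)+r\big)\,dx\,dt',
\end{aligned}\tag{6}
$$

*where*

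$$
\Theta:=\int_\Omega\tau(\nabla y):\nabla\bar v(y)-\tau(\nabla\bar y):\nabla\bar v(\bar y)+\partial_tb\cdot w+b\cdot\big(\bar v(y)-\bar v(\bar y)\big)\,dx .
$$

Neither the coercivity of $E$ nor the smallness of $\Theta$ holds pointwise. Both rest on the following notion.

**Definition 5** (Equilibrated pair). Let $k$ and $P$ be smooth fields on $\overline\Omega\times[0,T]$, with values in $\mathbb R^d$ and in the linear space containing the values of $\Xi$, respectively. The pair $(k,P)$ is *equilibrated* along $\bar y$ if, at every time,

$$
\int_\Omega k\cdot\varphi+P\cdot D\Xi(\nabla\bar y)\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega;\mathbb R^d).
$$

Its *work* on a deformation $y$ is $\Lambda(y):=\int_\Omega k\cdot w+P\cdot\zeta\,dx$.

We write $\zeta^\flat:=\zeta\,\mathbf 1_{\{|\zeta|\le1\}}$. The central estimate of the paper is proved in Section 4.

**Proposition 6** (Work estimate). *Let $(k,P)$ be equilibrated along a smooth motion $\bar y$. There is a form*

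$$
Q(w,\xi)=\int_\Omega q_0[w,w]+q_1[w,\xi]\,dx,
$$

*with bilinear $q_0,q_1$ depending smoothly on $(x,t)$, such that the following holds. For every $\theta\in(0,1]$ there is $K_\theta$ such that, at every time and for every admissible $y$,*

$$
|\Lambda(y)-Q(w,\zeta^\flat)|\le\theta\big(\mathcal W+\mathcal S(y)\big)+K_\theta\int_\Omega|w|^3\,dx,\tag{7}
$$

$$
|\Lambda(y)|\le\theta\big(\mathcal W+\mathcal S(y)\big)+K_\theta\|w\|^2.\tag{8}
$$

The pair $(b,DG(\Xi(\nabla\bar y)))$ is equilibrated by the definition of $b$. If $\Lambda_1$ denotes its work, then

$$
E=\tfrac12\|u\|^2+\mathcal W+\Lambda_1(y)+s.\tag{9}
$$

Hence (8) is a Gårding inequality for $E$. Applied to a second pair, it controls the production term.

**Lemma 7** (Bound on the production). *For every smooth motion $\bar y$ there is $C$ such that $|\Theta|\le C(\mathcal W+\mathcal S(y)+\|w\|^2)$ at every time and for every admissible $y$.*

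### 2.3. Definition of weak and strong solutions

**Definition 8** (Admissible deformation). A map $y\colon\Omega\to\Omega_t$ is *admissible at time $t$* if the following conditions hold.

- Its extension by $g(\cdot,t)$ belongs to $SBV_{\rm loc}(\mathbb R^d;\mathbb R^d)$. We write $J_y\subset\overline\Omega$ for the jump set of this extension.
- On a measurable set $\Omega'\subset\Omega$ of full measure, $y$ is injective and approximately differentiable with $\det\nabla y>0$.
- The set $\operatorname{Cav}(y):=\Omega_t\setminus y(\Omega')$ has finite perimeter in $\mathbb R^d$.
- The map $X$ which equals $y^{-1}$ on $y(\Omega')$, $0$ on $\operatorname{Cav}(y)$, and $g(\cdot,t)^{-1}$ outside $\Omega_t$ belongs to $SBV_{\rm loc}(\mathbb R^d;\mathbb R^d)$.
- Both $\int_\Omega W(\nabla y)\,dx$ and $\mathcal S(y)$ are finite.

In the reduced case the condition on $X$ is dropped, and $J_X$ is omitted from (3).

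Debonding from the boundary is thus allowed and is charged like a crack. We use two standard facts [12, Sections 3.1 and 3.2]; see also [24]. The map $y$ sends null subsets of $\Omega'$ to null sets. Moreover, up to a null set, $\Omega'$ is a countable union of measurable sets on each of which $y$ agrees with a $C^1$ diffeomorphism. Consequently, for nonnegative or integrable $\psi$,

$$
\int_\Omega\psi(y)\det\nabla y\,dx=\int_{\Omega_t\setminus\operatorname{Cav}(y)}\psi\,dz,\qquad \nabla X(y(x))=\nabla y(x)^{-1}\ \text{ for a.e. }x.\tag{10}
$$

**Definition 9** (Weak solution). Fix a constant $C_\mu\ge0$. Let $y_0$ be admissible at time $0$, let $y_1\in L^2(\Omega;\mathbb R^d)$, and let $s_0\ge\mathcal S(y_0)$. A triple $(y,s,\mu)$ is a *weak solution* with these data if the following conditions hold.

- We have $y\in W^{1,\infty}(0,T;L^2(\Omega;\mathbb R^d))$ and $y(0)=y_0$, and $y(t)$ is admissible at a.e. time $t$. The field $\nabla y$ is measurable in $(x,t)$, and $W(\nabla y)\in L^\infty(0,T;L^1(\Omega))$.
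- We have $s\in L^\infty(0,T)$, and $(\mu_t)$ is a weakly\* measurable family of matrix-valued measures on $\overline{\Omega}_t$. For a.e. $t$,
$$
\mathcal S(y(t))\le s(t),\qquad|\mu_t|(\overline{\Omega}_t)\le C_\mu s(t).
$$
- For smooth $\eta\colon\mathbb R^d\times[0,T]\to\mathbb R^d$, put
$$
\begin{aligned}
R[\eta](t):={}&\Big[\int_\Omega\partial_ty\cdot\eta\,dx\Big]_0^t+\int_0^t\!\int\nabla\eta:d\mu_{t'}\,dt'\\
&-\int_0^t\!\int_\Omega\partial_ty\cdot(\partial_t\eta+\nabla\eta\,\partial_ty)-\tau(\nabla y):\nabla\eta+f\cdot\eta\,dx\,dt'.
\end{aligned}
$$
In the integrals over $\Omega$, the field $\eta$ and its derivatives are evaluated at $y$. If $\eta(\cdot,t')=0$ on $\partial\Omega_{t'}$ for all $t'$, then $R[\eta](t)=0$ for a.e. $t$.
- Let $V$ be defined by $V(g(x,t),t)=\partial_tg(x,t)$. For a.e. $t$,
$$
\Big[\int_\Omega\tfrac12|\partial_ty|^2+W(\nabla y)\,dx+s\Big]_0^t\le\int_0^t\!\int_\Omega f\cdot\partial_ty\,dx\,dt'+R[V](t).\tag{11}
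$$

In all brackets, the values at time $0$ are those given by $(y_0,y_1,s_0)$.

For a classical solution, $R[V]$ is the work of the boundary traction. Irreversible fracture is included by letting $s$ count all cracks formed up to time $t$. Surface tension on a rectifiable set $\Sigma$ with normal $\nu$ corresponds to $\mu_t=\gamma(\operatorname{Id}-\nu\otimes\nu)\mathcal H^{d-1}\llcorner\Sigma$.

**Definition 10** (Strong solution). A *smooth motion* is a smooth map $\bar y$ on $\overline\Omega\times[0,T]$ such that $\bar y=g$ on $\partial\Omega\times[0,T]$, $\det\nabla\bar y>0$, and each $\bar y(\cdot,t)\colon\overline\Omega\to\overline{\Omega}_t$ is bijective. Its inverse is denoted by $\bar X(\cdot,t)$. A *strong solution* is a smooth motion which solves (1).

### 2.4. Notation

Divergences of matrix fields are taken row by row. For $SBV$ functions we follow [1], and $\nabla$ denotes the approximate gradient. A function on a closed set is called smooth if it is the restriction of a smooth function. We fix compactly supported smooth extensions of all Eulerian fields attached to $\bar y$.

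The constants $c,C>0$ may depend on $\Omega$, $W$, $\kappa$, $\gamma$, $C_\mu$, $T$ and the given smooth fields. They do not depend on $y$, $t$ or $\theta$. The constant $K_\theta\ge1$ may also depend on $\theta$. Since $y$ and $\bar y$ take values in $\overline{\Omega}_t$, we always have $|w|\le C$.

## 3. Proof of the main results

In this section we use Proposition 6 and the pointwise bounds of Lemma 11. Both are proved independently in Section 4.

### 3.1. Relative energy inequality: Proof of Proposition 4

*Step 1 (Kinetic energy).* The field $\bar v-V$ vanishes on $\partial\Omega_t$ for all $t$. Hence $R[V]=R[\bar v]$ in (11). For a.e. $x$ the curve $t\mapsto y(x,t)$ is absolutely continuous, so

$$
\Big[\int_\Omega\tfrac12|\bar v(y)|^2\,dx\Big]_0^t=\int_0^t\!\int_\Omega\bar v(y)\cdot\big(\partial_t\bar v(y)+\nabla\bar v(y)\partial_ty\big)\,dx\,dt'.
$$

We add this identity to (11) and use

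$$
\partial_t\bar v(y)+\nabla\bar v(y)\partial_ty=\bar a(y)+\nabla\bar v(y)u.
$$

This gives

$$
\begin{aligned}
\Big[\int_\Omega\tfrac12|u|^2+W(\nabla y)\,dx+s\Big]_0^t\le{}&\int_0^t\!\int_\Omega\tau(\nabla y):\nabla\bar v(y)-u\cdot\big(\bar a(y)+\nabla\bar v(y)u-f\big)\,dx\,dt'\\
&+\int_0^t\!\int\nabla\bar v:d\mu_{t'}\,dt'.
\end{aligned}\tag{12}
$$

*Step 2 (Removing the linear term).* Since $\bar a(\bar y)=\partial_t^2\bar y$, we have $\bar a(y)-f=\bar a(y)-\bar a(\bar y)+r+b$. Since $u=\partial_tw-(\bar v(y)-\bar v(\bar y))$, we also have

$$
-u\cdot b=-\partial_t(b\cdot w)+\partial_tb\cdot w+b\cdot\big(\bar v(y)-\bar v(\bar y)\big).
$$

We insert both identities into (12) and subtract the space-time integral of $\partial_tW(\nabla\bar y)=\tau(\nabla\bar y):\nabla\bar v(\bar y)$. The result is (6). ∎

### 3.2. Bound on the production: Proof of Lemma 7

Suppressing the time variable, put

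$$
\Psi(x,z,F):=\tau(F):\nabla\bar v(z)+\partial_tb(x)\cdot z+b(x)\cdot\bar v(z).
$$

Then $\Theta=\int_\Omega\Psi(x,y,\nabla y)-\Psi(x,\bar y,\nabla\bar y)\,dx$. Let $k:=\partial_z\Psi$ and $A:=\partial_F\Psi$, both evaluated at $(x,\bar y,\nabla\bar y)$.

We claim that $(k,(A,0,0))$ is equilibrated. For smooth $y$ we have $\tau(\nabla y):\nabla\bar v(y)=DW(\nabla y):\nabla_x[\bar v(y)]$. Differentiating at $y=\bar y$ in a direction $\varphi\in C_c^\infty$ gives

$$
\begin{aligned}
\int_\Omega k\cdot\varphi+A:\nabla\varphi\,dx={}&\int_\Omega D^2W(\nabla\bar y)[\nabla\varphi,\nabla\partial_t\bar y]+\partial_tb\cdot\varphi\,dx\\
&+\int_\Omega DW(\nabla\bar y):\nabla_x[\nabla\bar v(\bar y)\varphi]+b\cdot\nabla\bar v(\bar y)\varphi\,dx .
\end{aligned}
$$

The second integral on the right vanishes because $b=\operatorname{Div}DW(\nabla\bar y)$. The first vanishes by the time derivative of the same identity. This proves the claim.

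By (8), it remains to bound the Taylor remainder

$$
\Psi(x,y,\nabla y)-\Psi(x,\bar y,\nabla\bar y)-k\cdot w-A:\nabla w .
$$

Let $\rho_0$ be as in Lemma 11. Where $|\zeta|\le\rho_0$, the modulus of the remainder is at most $C(|w|^2+|\zeta|^2)\le C(|w|^2+h)$, by Taylor's formula and (14). Elsewhere it is at most $C(1+|\nabla y|+|\tau(\nabla y)|)\le Ch$, by (15). ∎

### 3.3. Weak-strong uniqueness: Proof of Theorem 1

We have $|u-\partial_tw|\le C|w|$ and $\mathcal S(y)\le s$. By (9) and (8) with $\theta=\frac12$, there is therefore a constant $K$ such that

$$
c\,\mathcal D\le E+K\|w\|^2\le C\,\mathcal D.
$$

In (6) we have $r=0$. Lemma 7, the Lipschitz continuity of $\bar v$ and $\bar a$, and the bound on $\mu$ give

$$
E(t)\le E(0)+C\int_0^t\mathcal D\,dt'.
$$

Moreover, $\|w(t)\|^2\le\|w(0)\|^2+\int_0^t\mathcal D\,dt'$. Hence $\mathcal D(t)\le C\mathcal D(0)+C\int_0^t\mathcal D\,dt'$ for a.e. $t$. Since $\mathcal D\in L^\infty(0,T)$, Gronwall's lemma yields (4). ∎

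### 3.4. Local minimality: Proof of Theorem 2

We use a blow-up argument, as is customary in sufficiency theorems for strong local minima (cf. [17]). Along the branch $b=-f$, so that

$$
I_\lambda(y)-I_\lambda(Y_\lambda)=\mathcal W+\Lambda_1(y)+\mathcal S(y).\tag{13}
$$

*Step 1 (Normalization).* Suppose that the theorem fails. Then there are $\lambda_n\to\lambda$ and admissible $y_n$ with $\alpha_n:=\|w_n\|\to0$ and

$$
I_{\lambda_n}(y_n)-I_{\lambda_n}(Y_{\lambda_n})<\tfrac1n\big(\mathcal W_n+\mathcal S(y_n)+\alpha_n^2\big).
$$

By (13) and (8), for large $n$ we have $\alpha_n>0$ and $\mathcal W_n+\mathcal S(y_n)\le C\alpha_n^2$. By (14),

$$
\|\zeta_n^\flat\|\le C\alpha_n,\qquad\|\zeta_n-\zeta_n^\flat\|_{L^1}\le C\alpha_n^2.
$$

*Step 2 (Compactness).* Extend $w_n$ by zero and put $\varphi_n:=w_n/\alpha_n$. The gradient $\nabla w_n$ is the first component of $\zeta_n$. The jump part of $Dw_n$ has mass at most $C\mathcal S(y_n)\le C\alpha_n^2$. Hence $\varphi_n$ is bounded in $BV(\mathbb R^d)$.

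Along a subsequence, $\varphi_n\to\varphi$ in $L^1$ and $\zeta^\flat_n/\alpha_n\rightharpoonup\xi$ in $L^2$. The derivative $D\varphi$ is the first component of $\xi$, extended by zero. Since $\Omega$ is Lipschitz, $\varphi\in H^1_0(\Omega;\mathbb R^d)$.

The chain rule in $SBV$ gives

$$
\big|D|w_n|^2\big|(\mathbb R^d)\le2\int_\Omega|w_n||\nabla w_n|\,dx+C\mathcal S(y_n)\le C\alpha_n^2.
$$

By the Sobolev inequality, $\varphi_n$ is bounded in $L^{2d/(d-1)}$. Thus $\varphi_n\to\varphi$ in $L^2$ and $\|\varphi\|=1$. With $m:=\min\{3,2d/(d-1)\}>2$, we also obtain

$$
\int_\Omega|w_n|^3\,dx\le C\int_\Omega|w_n|^m\,dx\le C\alpha_n^m=o(\alpha_n^2).
$$

*Step 3 (Limit of the minors).* Let $P=P(x)$ be smooth with compact support in $\Omega$, and put $k:=\operatorname{Div}(D\Xi(\nabla Y)^*P)$. This pair is equilibrated, so (8) gives

$$
\Big|\int_\Omega k(\cdot,\lambda_n)\cdot w_n+P\cdot\zeta_n\,dx\Big|\le C\alpha_n^2 .
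$$

We divide by $\alpha_n$, pass to the limit and integrate by parts. Since $P$ is arbitrary, $\xi=D\Xi(\nabla Y_\lambda)\nabla\varphi$.

*Step 4 (Lower bound).* Put $\xi_n:=\alpha_n^{-1}\zeta_n\mathbf 1_{\{|\zeta_n|\le\sqrt{\alpha_n}\}}$. By (14), the set $\{|\zeta_n|>\sqrt{\alpha_n}\}$ has measure at most $C\alpha_n$. Hence $\xi_n\rightharpoonup\xi$ in $L^2$. Taylor's formula and $h_n\ge0$ give

$$
\alpha_n^{-2}h_n\ge\tfrac12D^2G(\Xi(\nabla Y_{\lambda_n}))[\xi_n,\xi_n]-C\sqrt{\alpha_n}\,|\xi_n|^2 .
$$

Let $Q_\lambda$ be the form associated with $\Lambda_1$ at the parameter $\lambda$. By (7), Step 2 and the arbitrariness of $\theta$, we have $\alpha_n^{-2}\Lambda_1(y_n)\to Q_\lambda(\varphi,\xi)$. Weak lower semicontinuity, (13) and Step 1 now imply

$$
0\ge\mathcal Q(\varphi):=\tfrac12\int_\Omega D^2G(\Xi(\nabla Y_\lambda))[\xi,\xi]\,dx+Q_\lambda(\varphi,\xi),\qquad\xi=D\Xi(\nabla Y_\lambda)\nabla\varphi .
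$$

It remains to identify $\mathcal Q$. For $\psi\in C_c^\infty$ and small $\epsilon$, the map $y=Y_\lambda+\epsilon\psi$ is admissible with $\mathcal S(y)=0$. By (13) and (7),

$$
I_\lambda(y)-I_\lambda(Y_\lambda)=\epsilon^2\mathcal Q(\psi)+o(\epsilon^2).
$$

Hence $2\mathcal Q$ equals the second variation in (5) on $C_c^\infty$, and by density on $H^1_0$. Since $\varphi\neq0$, this contradicts (5). ∎

### 3.5. Slow loading: Proof of Theorem 3

All constants in this proof are those of the branch $Y$ on $[0,1]$. They are independent of $\varepsilon$ and $T$.

For $\bar y=Y(\cdot,\varepsilon t)$ we have $|\nabla\bar v|\le C\varepsilon$ and $|\nabla\bar a|+|r|\le C\varepsilon^2$. The quantity $\Theta$ equals $\varepsilon$ times the corresponding quantity for $Y$ at the parameter $\varepsilon t$. Lemma 7 and (6) therefore give

$$
E(t)\le E(0)+C\int_0^t\varepsilon\mathcal D+\varepsilon^2\|u\|\,dt'\le E(0)+C\varepsilon\int_0^t(\mathcal D+\varepsilon^2)\,dt'.
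$$

By (8) and (9), $E(0)\le C\mathcal D(0)$. By (9) and (13),

$$
E=\tfrac12\|u\|^2+I_{\varepsilon t}(y)-I_{\varepsilon t}(Y_{\varepsilon t})+\big(s-\mathcal S(y)\big).
$$

Theorem 2 shows that $E\ge c\mathcal D$ whenever $\|w\|\le\rho$.

Take $\varepsilon_0<\rho^2$, and let $[0,T']\subset[0,T]$ be the maximal initial interval on which $\|w\|\le\rho$. Since $\varepsilon T\le1$, Gronwall's lemma yields $\mathcal D(t)\le C_1(\mathcal D(0)+\varepsilon^2)$ for a.e. $t\le T'$. Decrease $\varepsilon_0$ so that $C_1(\varepsilon_0+\varepsilon_0^2)<\rho^2$. The continuity of $t\mapsto\|w(t)\|$ then forces $T'=T$. ∎

## 4. Work on cracks and cavities: Proof of Proposition 6

We fix a time and an admissible deformation $y$. We abbreviate $\Xi(\nabla y)=(F,Z,\delta)$, $\mathcal S=\mathcal S(y)$ and $\operatorname{Cav}=\operatorname{Cav}(y)$. It suffices to prove the estimates with $C\theta$ in place of $\theta$.

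### 4.1. Pointwise bounds

**Lemma 11.** *There is $\rho_0\in(0,1]$ such that the closed $\rho_0$-neighbourhood of the range of $\nabla\bar y$ lies in $GL^+$ and, almost everywhere,*

$$
h\ge c\min\{|\zeta|^2,|\zeta|\},\tag{14}
$$

$$
1+|\Xi(F)|+|\tau(F)|\le Ch\qquad\text{where }|\zeta|\ge\rho_0,\tag{15}
$$

$$
1+|\Xi(F)|\le\theta h+K_\theta\min\{1,\delta\},\tag{16}
$$

$$
|w|^2|\zeta|+|w||\zeta-\zeta^\flat|\le C\theta h+K_\theta|w|^3.\tag{17}
$$

*Proof.* The range of $\Xi(\nabla\bar y)$ is compact. By (H1), we may choose $\rho_0$ such that $G$ is uniformly convex on the $\rho_0$-ball around each point of this range. This gives (14) for $|\zeta|\le\rho_0$. Convexity of $G$ along the segment from $\Xi(\nabla\bar y)$ to $\Xi(F)$ gives it for larger $\zeta$.

Next, $|h-W(F)|\le C(1+|\Xi(F)|)$. Together with (14) and (H3), this proves (15). Together with (H2), it shows that $1+|\Xi(F)|\le\theta h$ for $F$ outside a compact subset of $GL^+$ which depends only on $\theta$. On that subset, $|\Xi(F)|$ and $1/\delta$ are bounded. This proves (16).

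If $|\zeta|\le1$, then (17) follows from Young's inequality, (14) and $|w|\le C$. If $|\zeta|>1$, the left side of (17) is at most $C|w||\zeta|$. Where $|w|\le\theta$, this is at most $C\theta h$ by (14). Where $|w|>\theta$, it is at most $C\theta h+K_\theta|w|^3$ by (16). ∎

### 4.2. Work on the jump sets

Define

$$
\hat w:=X-\bar X\ \text{ on }\Omega_t\setminus\operatorname{Cav},\qquad\hat w:=0\ \text{ elsewhere},
$$

and extend $w$ by zero outside $\Omega$. The extensions of $\bar y$ by $g$ and of $\bar X$ by $g^{-1}$ are locally Lipschitz. Hence $w$ and $\hat w$ are bounded, compactly supported $SBV$ functions on $\mathbb R^d$. Up to $\mathcal H^{d-1}$-null sets,

$$
J_w\subset J_y,\qquad J_{\hat w}\subset J_X\cup\partial^*\operatorname{Cav}.
$$

For such a function $\omega$ and a smooth matrix field $A$, set

$$
L_A(\omega):=\int_{\mathbb R^d}A:\nabla\omega+\operatorname{Div}A\cdot\omega=-\int_{J_\omega}(\omega^+-\omega^-)\cdot A\nu_\omega\,d\mathcal H^{d-1}.\tag{18}
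$$

The second equality follows from the definition of the distributional derivative $D\omega$.

**Lemma 12.** *For smooth matrix fields $A$ and $A'$,*

$$
|L_A(w)|+|L_{A'}(\hat w)|\le C\theta(\mathcal W+\mathcal S)+K_\theta\int_\Omega|w|^3\,dx .
$$

*Proof.* Let $\omega$ be $w$ or $\hat w$. Let $\omega^\theta$ be obtained by truncating each component of $\omega$ at $\pm\theta$. The jumps of $\omega^\theta$ lie in $J_\omega$ and have size at most $C\theta$. The difference $\omega-\omega^\theta$ and its approximate gradient vanish a.e. on $\{|\omega|\le\theta\}$. We use the second expression in (18) for $\omega^\theta$ and the first for $\omega-\omega^\theta$. This yields

$$
|L_A(\omega)|\le C\theta\,\mathcal H^{d-1}(J_\omega)+C\int_{\{|\omega|>\theta\}}1+|\nabla\omega|,
$$

and likewise for $A'$. The first term on the right is at most $C\theta\mathcal S$, because $\kappa,\gamma>0$.

For $\omega=w$, the integral is at most $C\int_{\{|w|>\theta\}}1+|F|\,dx$. For $\omega=\hat w$, observe that

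$$
|\hat w(y(x))|=|\bar X(\bar y(x))-\bar X(y(x))|\le C|w(x)|,\qquad\delta\,|\nabla X(y(x))|=|Z|.
$$

By (10), the integral is then at most $C\int_{\{|w|>\theta/C\}}\delta+|Z|\,dx$. In both cases (16) bounds it by

$$
C\theta\mathcal W+K_\theta\big|\{|w|>\theta/C\}\big|.
$$

Chebyshev's inequality concludes the proof. ∎

### 4.3. Volume of the cavities

**Lemma 13.** *We have*

$$
|\operatorname{Cav}|\le C\theta(\mathcal W+\mathcal S)+K_\theta\int_\Omega|w|^3\,dx .
$$

*Proof.* Let $\Pi:=\mathcal H^{d-1}(\partial^*\operatorname{Cav})\le\mathcal S/\gamma$. If $\Pi\le\theta^{d-1}$, the isoperimetric inequality gives $|\operatorname{Cav}|\le C\Pi^{d/(d-1)}\le C\theta\Pi$.

Assume now that $\Pi>\theta^{d-1}$. Let $\psi$ be the mollification of $\mathbf 1_{\operatorname{Cav}}$ at a scale $\varrho>0$. Then

$$
0\le\psi\le1,\qquad|\nabla\psi|\le C/\varrho,\qquad\|\psi-\mathbf 1_{\operatorname{Cav}}\|_{L^1(\mathbb R^d)}\le\varrho\Pi .
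$$

Changing variables by $\bar y$, we obtain

$$
|\operatorname{Cav}|\le\varrho\Pi+C\int_\Omega\psi(\bar y)\,dx\le\varrho\Pi+C\int_\Omega\psi(y)\,dx+\frac C\varrho\int_\Omega|w|\,dx.
$$

By (16) we have $1\le\theta h+K'\delta$, with $K'\ge1$ depending on $\theta$. Hence (10) gives

$$
\int_\Omega\psi(y)\,dx\le\theta\mathcal W+K'\int_{\Omega_t\setminus\operatorname{Cav}}\psi\,dz\le\theta\mathcal W+K'\varrho\Pi.
$$

Choose $\varrho:=\theta/K'$. Finally, $|w|\le\varrho\theta^d+(\varrho\theta^d)^{-2}|w|^3$, so that

$$
\frac1\varrho\int_\Omega|w|\,dx\le\theta^d|\Omega|+K_\theta\int_\Omega|w|^3\,dx\le C\theta\Pi+K_\theta\int_\Omega|w|^3\,dx .
$$

The last three displays prove the lemma. ∎

### 4.4. Conclusion of the proof

Write $P=(A,B,p)$, and define Eulerian fields by $\hat B(\bar y(x))=B(x)$ and $\hat p(\bar y(x))=p(x)$. In the reduced case all terms containing $B$ are absent, and $\hat w$ is not needed.

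*Step 1 (An identity for the work).* We treat the three minors in turn. By (18),

$$
\int_\Omega A:\nabla w\,dx=L_A(w)-\int_\Omega\operatorname{Div}A\cdot w\,dx.
$$

Applying (10) to $y$ and to $\bar y$ gives

$$
\int_\Omega p\,(\delta-\det\nabla\bar y)\,dx=\int_\Omega\big(p-\hat p(y)\big)\delta\,dx-\int_{\operatorname{Cav}}\hat p\,dz.
$$

For the cofactor we use $Z=\delta F^{-\mathsf T}$. By (10),

$$
\int_\Omega\hat B(y):Z\,dx=\int_{\Omega_t\setminus\operatorname{Cav}}\hat B^{\mathsf T}:\nabla X\,dz,\qquad\int_\Omega B:\operatorname{cof}\nabla\bar y\,dx=\int_{\Omega_t}\hat B^{\mathsf T}:\nabla\bar X\,dz.
$$

We subtract these identities, use (18), and change variables back in the undifferentiated term. This yields

$$
\begin{aligned}
\int_\Omega B:(Z-\operatorname{cof}\nabla\bar y)\,dx={}&L_{\hat B^{\mathsf T}}(\hat w)-\int_{\operatorname{Cav}}\hat B^{\mathsf T}:\nabla\bar X\,dz\\
&+\int_\Omega\big(B-\hat B(y)\big):Z-(\operatorname{Div}\hat B^{\mathsf T})(y)\cdot\big(x-\bar X(y)\big)\,\delta\,dx.
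\end{aligned}
$$

Summing the three contributions, we arrive at

$$
\Lambda(y)=L_A(w)+L_{\hat B^{\mathsf T}}(\hat w)-\int_{\operatorname{Cav}}\big(\hat p+\hat B^{\mathsf T}:\nabla\bar X\big)\,dz+\int_\Omega\Phi\big(x,y,\Xi(\nabla y)\big)\,dx,\tag{19}
$$

where

$$
\begin{aligned}
\Phi(x,z,(F,Z,\delta)):={}&(k-\operatorname{Div}A)(x)\cdot(z-\bar y(x))+\big(B(x)-\hat B(z)\big):Z\\
&+\Big(p(x)-\hat p(z)-(\operatorname{Div}\hat B^{\mathsf T})(z)\cdot\big(x-\bar X(z)\big)\Big)\delta .
\end{aligned}
$$

*Step 2 (Expansion of the bulk term).* The function $\Phi$ is smooth and affine in $(F,Z,\delta)$. It vanishes identically for $z=\bar y(x)$. Taylor's formula in $z$ therefore gives

$$
\Phi(x,y,\Xi(\nabla y))=\ell\cdot w+q_0[w,w]+q_1[w,\zeta]+O\big(|w|^3+|w|^2|\zeta|\big).\tag{20}
$$

The coefficients $\ell$, $q_0$, $q_1$ are smooth in $(x,t)$ and independent of $y$.

We claim that $\ell=0$. Let $\varphi\in C_c^\infty(\Omega;\mathbb R^d)$ and $y=\bar y+\epsilon\varphi$. For small $\epsilon$, the map $y=(\operatorname{id}+\epsilon\varphi\circ\bar X)\circ\bar y$ is a diffeomorphism of $\Omega$ onto $\Omega_t$ which agrees with $\bar y$ near the boundary. The first three terms on the right of (19) then vanish, so

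$$
\Lambda(y)=\epsilon\int_\Omega\ell\cdot\varphi\,dx+O(\epsilon^2).
$$

On the other hand, $\Lambda(y)=O(\epsilon^2)$ because $(k,P)$ is equilibrated. This proves the claim.

*Step 3 (The estimates).* Return to a general admissible $y$. Lemmas 12 and 13 bound the first three terms in (19) by

$$
C\theta(\mathcal W+\mathcal S)+K_\theta\int_\Omega|w|^3\,dx.
$$

By (20) and (17), the last term in (19) differs from $Q(w,\zeta^\flat)$ by at most a quantity of the same form. This proves (7).

Finally, Young's inequality and (14) give $|Q(w,\zeta^\flat)|\le C\theta\mathcal W+K_\theta\|w\|^2$. Since $|w|^3\le C|w|^2$, estimate (8) follows. All constants are uniform in time, because the fields involved are smooth on a compact set. ∎
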